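\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
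\newcommand{\cN}{\mathcal N}
\newcommand{\rp}{\mathrm p}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Companion matrices, simple types and epsilon factors of arbitrary pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\eps$-factor of every pair of supercuspidal representations of $\GL_{n_1}(F)$ and $\GL_{n_2}(F)$, for $F$ a non-archimedean local field, in terms of their maximal simple types. There is no restriction on the ranks, the endo-classes or the residual characteristic. If the endo-classes differ, each type is evaluated at the characteristic polynomial of the other stratum, and the result is corrected by a Gauss sum of at most $q^{n_1n_2}$ terms. If they agree, the $\eps$-factor is an explicit multiple of one of level zero. This extends the theorem of Pa\v sk\=unas and Stevens, which treats equal endo-classes and equal ranks. The first step is to prove that simple characters are compatible with the flag of a companion matrix.
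\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a non-archimedean local field with $q$ elements in its residue field, and let $\psi$ be a character of $F$ which is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. By \cite{BK}, a supercuspidal representation $\pi$ of $\GL_n(F)$ is induced from a representation $\Lambda$ of an open, compact-mod-centre subgroup $\bJ$. The pair $(\bJ,\Lambda)$ is built from an element $\beta$ generating a field $E$, a simple character $\theta$ of a group $H^1$, and a level zero supercuspidal representation $\tau$ of $\GL_r(E)$, where $n=r[E:F]$. Our aim is to express the factor $\eps(\pi_1\times\check\pi_2,s,\psi)$ of \cite{JPSS} in terms of these data. Twisting by unramified characters, we assume throughout that all supercuspidal representations are unitary.

The conductor of an arbitrary pair was found by Bushnell, Henniart and Kutzko \cite{BHK}. Pa\v sk\=unas and Stevens \cite{PS} computed the whole $\eps$-factor when $n_1=n_2$ and $\pi_1$, $\pi_2$ contain the same simple character. Jo and Krishnamurthy \cite{JK} treated the same pairs by the Langlands--Shahidi method. They expect the hypothesis on endo-classes to be unnecessary, and refer to Kim \cite{Kim} for progress in that direction (we know that paper only through their reference). Other known cases include $n_2=1$ \cite{Bu}, pairs of level zero \cite{Ye,Yang}, and middle supercuspidals against simple ones \cite{LS}. Here we treat all pairs.

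We begin with a statement about a single simple character. Write $\psi_a(g)=\psi(\tr a(g-1))$.

\begin{ithm}\label{A}
Let $\theta$ be a simple character attached to $\beta$ in $\Aut_F(E)$, and let $U$ be the unipotent group of the flag $F\subset F+F\beta\subset F+F\beta+F\beta^2\subset\cdots$. Then $\theta=\psi_\beta$ on $U\cap H^1$.
\end{ithm}

A statement of this kind is the purpose of \cite[Lemma 2.10]{BHW}. A gap in the proof of that lemma is reported in \cite{PS}, and we know of no published repair.

Theorem \ref{A} puts every type in an explicit position. For $i=1,2$, let $f_i$ be the characteristic polynomial of $\beta_i$, of degree $n_i$. Put $V_i=F[X]/(f_i)$ and let $x_i$ be multiplication by $X$. In \S\ref{whit} we realise the type of $\pi_i$ in $\Aut_F(V_i)$ in such a way that the Whittaker function $W_i$ of \cite{PS} is attached to the flag by degree. This function is supported on $U_i\bJ_i$, and on $\bJ_i$ it is the Bessel function $\cB_i$ of $\Lambda_i$.

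Suppose that $\theta_1$ and $\theta_2$ are not endo-equivalent. We choose $\beta_1$, $\beta_2$ \emph{compatibly}, which is always possible (\S\ref{compat}), and set
\[
y_1=f_2(x_1),\qquad y_2=f_1(x_2),\qquad R=\det y_1 .
\]
Thus $R$ is the resultant of $f_1$ and $f_2$. We shall see that $y_i\in\bJ_i$. Let $\iota:V_1\to V_2$ send a polynomial of degree less than $n_1$ to its class modulo $f_2$. In \S\ref{prep} we define two explicit lattices $\fh_{12}\subseteq\fj_{12}$ in $\Hom_F(V_2,V_1)$, whose quotient is killed by $\mathfrak p_F$. Our main result is:

\begin{ithm}\label{B}
If $\theta_1$ and $\theta_2$ are not endo-equivalent, then the sum
\[
\cG=\sum_{z\in\fj_{12}/\fh_{12}}\psi\bigl(\tr z(\iota x_1-x_2\iota)\bigr)\,
W_1\bigl((1-z\iota)y_1\bigr)\,W_2\bigl(y_2^{-1}(1-\iota z)^{-1}\bigr)
\]
is non-zero, and
\[
\eps(\pi_1\times\check\pi_2,s,\psi)=\omega_{\pi_2}(-1)^{n_1}\,\psi(n_2\tr x_1-n_1\tr x_2)\,|R|^{1/2-s}\,\frac{\overline{\cG}}{|\cG|}.
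\]
\end{ithm}

For $n_1=n_2=1$ this is the formula of Lamprecht and Tate for $\eps(\chi_1\chi_2^{-1},s,\psi)$. As in that formula, the sum has a single term under a parity condition, and then $\overline\cG=\overline{\cB_1(y_1)}\,\cB_2(y_2)$. If moreover the $\Lambda_i$ are characters, then
\[
\overline{\cG}/|\cG|=\Lambda_1\bigl(f_2(x_1)\bigr)^{-1}\Lambda_2\bigl(f_1(x_2)\bigr).
\]
This last case contains the formula of \cite{LS}. When there is more than one term, we do not evaluate $\cG$ further. The factor $|R|$ gives the conductor of \cite{BHK} as the valuation of a resultant.

Now suppose that $\theta_1$ and $\theta_2$ are endo-equivalent, so that we may take $\beta_1=\beta_2=\beta$. Let $d=[E:F]$, and let $\tp(e)$ be the coefficient of $\beta^{d-1}$ in $e\in E$. Choose $\delta\in E$ of greatest valuation subject to $\tp(\delta)=1$, and put $\psi_E(e)=\psi(\tp(\delta e))$. The representations $\tau_i$ depend on a choice of extended $\beta$-extensions, which we normalise across ranks in Lemma \ref{kappa}.

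\begin{ithm}\label{C}
If $\theta_1$ and $\theta_2$ are endo-equivalent then, for all $r_1$ and $r_2$,
\[
\eps(\pi_1\times\check\pi_2,s,\psi)=\omega_{\pi_2}(-1)^{n_1-r_1}\,
\frac{\omega_{\tau_2}(\delta)^{r_1}}{\omega_{\tau_1}(\delta)^{r_2}}\,
|\delta|_E^{r_1r_2(1/2-s)}\,\eps(\tau_1\times\check\tau_2,s,\psi_E).
\]
\end{ithm}

For $r_1=r_2$ this is \cite[Theorem 7.1]{PS}, together with the fact that the invariant $\nu$ of that paper is $\delta$. By multiplicativity, Theorems \ref{B} and \ref{C} give the $\gamma$-factor of any pair of irreducible representations. They also imply:

\begin{icor}\label{D}
Let $\chi$ be a tamely ramified character of $F^\times$.
\begin{enumerate}
\item In the situation of Theorem \ref{B}, the $\eps$-factor depends on $\tau_1$ and $\tau_2$ only through the factor $\omega_{\tau_1}(f_2(\beta_1))^{-1}\omega_{\tau_2}((-1)^{n_1}f_1(\beta_2))$. In particular, twisting $\pi_1$ by $\chi$ multiplies it by $\chi(R)^{-1}$.
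\item In the situation of Theorem \ref{C}, twisting $\pi_1$ by $\chi$ multiplies the quotient $\eps(\pi_1\times\check\pi_2,s,\psi)/\eps(\tau_1\times\check\tau_2,s,\psi_E)$ by $\chi(\mathrm N_{E/F}\delta)^{-r_1r_2}$.
\end{enumerate}
\end{icor}

That tame twists act through some such elements is known on the Galois side from Deligne and Henniart \cite{DH}; see also \cite{BHT}. The corollary computes the elements.

\medskip

We prove Theorem \ref{B} as follows. The two strata have a best common approximation $\gamma$. It defines a valuation $\mu$ on $F[X]$, of the kind introduced by MacLane \cite{Mac}, for which $F[X]/(f_1f_2)$ is the orthogonal sum of $V_1$ and $V_2$. We move the vectors $W_i$ from the lattice chains of the types to the lattices defined by $\mu$. There both Jacquet integrals in Shahidi's local coefficient can be computed. They induce different Whittaker data on $V_1$ and $V_2$, and the discrepancy is $(y_1,y_2)$.

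Several of these ideas are borrowed. The use of types to compute local coefficients is that of \cite{JK}. The change of lattice is a variant of the construction of Howe vectors. The choice of vectors was guided by the microlocal viewpoint of Nelson and Venkatesh \cite{NV}. The proof of Theorem \ref{C} adapts the calculation of \cite[\S7]{PS}.

\medskip

In \S\ref{notation} we collect the facts we need about simple characters. In \S\ref{poly} we relate simple strata to valuations on $F[X]$. Theorem \ref{A} is proved in \S\ref{flag}, and \S\ref{mult} contains a multiplicity one result. Theorems \ref{B} and \ref{C} are proved in \S\ref{distinct} and \S\ref{same}, and Corollary \ref{D} in \S\ref{twists}.

\section{Notation and Preliminaries}\label{notation}

We write $v$ for the valuation on any finite extension of $F$, with $v(F^\times)=\mathbb Z$. We write $a\doteq b$ if $a$ is a positive real multiple of $b$. The factor $\eps(\pi_1\times\check\pi_2,s,\psi)$ is a monomial in $q^{-s}$ which has modulus $1$ at $s=1/2$. So its value at $1/2$ is determined once we know its value at one real $s$ up to $\doteq$. It equals the $\gamma$-factor unless $\pi_2$ is an unramified twist of $\pi_1$.

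\subsection{Norms and flags}

A \emph{norm} on an $F$-vector space $V$ is a function $v:V\to\mathbb Q\cup\{\infty\}$ such that $v(\sum a_ie_i)=\min(v(a_i)+v(e_i))$ for some basis $(e_i)$. Such a basis is called \emph{orthogonal}. Norms are lattice sequences, indexed by rational numbers. An \emph{$E$-norm} is a norm on $V$ viewed as an $E$-space.

A norm induces the operator norm $v$ on $A=\End_F(V)$, and lattices $\fa_{\ge t}$, $\fa_{>t}$ in $A$. The annihilator of $\fa_{>t}$ for the pairing $\psi(\tr ab)$ is $\fa_{\ge-t}$. We write $a\equiv_l b$ if $v(a-b)\ge-l$, and we put $a_x(z)=xz-zx$.

For $f\in F[X]$ monic of degree $n$, we identify $V_f=F[X]/(f)$ with the polynomials of degree less than $n$. We write $x$ for multiplication by $X$. Let $F_k$ be the space of polynomials of degree less than $k$, and let $U$ be the unipotent group of this flag. In any basis of monic polynomials of degrees $0,\dots,n-1$, the character $\psi_x$ of $U$ is the standard one, $u\mapsto\psi(\sum u_{k,k+1})$.

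\subsection{Simple characters}

Call $\gamma$ \emph{simple} if it is zero, or if $E=F[\gamma]$ is a field and $\gamma$ defines a simple stratum $[\mathfrak A(E),-v_E(\gamma),0,\gamma]$ in $\End_F(E)$. Put $\varrho=\varrho(\gamma)=-k_0(\gamma,\mathfrak A(E))/e(E/F)$, with $\varrho=\infty$ if $\gamma\in F$. Let $V$ carry an $E$-norm, and let $B=\End_E(V)$. Then
\begin{equation}\label{k0}
\text{for each }z\in A\text{ there is }b\in B\text{ with }v(z-b)\ge v(a_\gamma z)+\varrho .
\end{equation}
Indeed, for $V=E$ the definition of $k_0$ says that $v(a_\gamma z)>v(z)-\varrho$ forces $z\in E+\fa_{>v(z)}$, and we take $b$ to maximise $v(z-b)$. In general we work block by block in an orthogonal $E$-basis.

Let $0\le l<\varrho$. Choose a defining sequence $\gamma=\gamma_{(0)},\dots,\gamma_{(s)}$ in $\End_F(E)$, as in \cite[\S2.4]{BK}. These are simple elements of decreasing degree, with $\gamma_{(s)}\in F$. Put $l_0=l$ and $l_{k+1}=\varrho(\gamma_{(k)})$. The $l_k$ increase, and $\gamma\equiv_{l_k}\gamma_{(k)}$. Let the $\gamma_{(k)}$ act diagonally in an orthogonal $E$-basis of $V$, with centralisers $B_k$, and put
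\begin{equation}\label{hj}
\fh_l=\sum_kB_k\cap\fa_{>l_k/2},\qquad \fj_l=\sum_kB_k\cap\fa_{\ge l_k/2}.
\end{equation}
Set $H_l=1+\fh_l$ and, for $l>0$, $J_l=1+\fj_l$. These are the usual filtration subgroups of $H^1=H_0$ and of $J^1$. Let $\cC_l(\gamma)$ be the set of restrictions to $H_l$ of simple characters of $H^1$. They are normalised by $J^1$.

We use the following standard facts. See \cite[\S3]{BK} and, for lattice sequences, \cite[\S5]{BK2}, \cite[\S3]{St} and \cite[\S2]{SS}.
\begin{itemize}
\item[(S1)] Let $\gamma'\equiv_l\gamma$ be a conjugate of $\gamma$ such that $v$ is also an $F[\gamma']$-norm. Then $\gamma'$ gives the same $\fh_l$ and $\fj_l$, and $\cC_l(\gamma')=\cC_l(\gamma)\psi_{\gamma'-\gamma}$.
\item[(S2)] If $\gamma\notin F$, the restriction to $H_\varrho(\gamma_{(1)})$ of a simple character for $\gamma$ lies in $\cC_\varrho(\gamma_{(1)})\psi_{\gamma-\gamma_{(1)}}$.
\item[(S3)] For an orthogonal decomposition of $V$ into $E$-subspaces, $\fh_l$ and $\fj_l$ are the sums of their blocks, and $H_l$, $J_l$, $J^1$ have Iwahori decompositions. A simple character is trivial on the two unipotent parts, and restricts to its transfers on the diagonal blocks.
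\item[(S4)] A simple character and its transfer to a second $E$-norm on $V$ agree on the intersection of their domains.
\end{itemize}
For $x\equiv_l\gamma$ we put $\cD_l(x)=\cC_l(\gamma)\psi_{x-\gamma}$. By (S1), this set does not change if $\gamma$ is replaced by $\gamma'$. If $l>0$, its elements are characters of $H_l$ normalised by $J_l$.

\begin{lem}\label{AC}
If $v(z)\ge t$ and $v(a_\gamma z)\ge t-l$, then $z\in\sum_kB_k\cap\fa_{\ge t-l+l_k}$. The same holds with strict inequalities. In particular, for $t=l/2$ we get $z\in\fj_l$ (respectively $z\in\fh_l$).
\end{lem}

\begin{proof}
By \eqref{k0}, $z=b+z'$ with $b\in B\cap\fa_{\ge t}$ and $v(z')\ge t-l+l_1$. Then $v(a_{\gamma_{(1)}}z')\ge t-l$, and we use induction on $s$.
\end{proof}

\subsection{Compatible choices}\label{compat}

Let $\theta_1$, $\theta_2$ be simple characters which are not endo-equivalent \cite{BH}. Trivial characters are allowed, with $\beta_i=0$. Semisimple characters are classified by their endo-parameters \cite[\S12]{KSS}. Hence the elements $\beta_i$ can be chosen so that $\theta_1$, $\theta_2$ are the block restrictions of a semisimple character for $\beta_1\oplus\beta_2$, in the sense of \cite{St}. We call such a choice \emph{compatible}.

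Take the least level $l>0$ at which the stratum of $\beta_1\oplus\beta_2$ is equivalent to a simple or null one. The definition of semisimple characters \cite[\S3]{St} then gives a simple $\gamma$ with $l<\varrho(\gamma)$, and actions $\gamma_i'$ of $\gamma$ on the two spaces for which the given norms are $F[\gamma]$-norms, such that:
\begin{itemize}
\item[(C1)] $\beta_i\equiv_l\gamma_i'$, $H_l(\gamma_i')\subseteq H^1(\beta_i)$ and $J_l(\gamma_i')\subseteq J^1(\beta_i)$;
\item[(C2)] some element of $\cC_l(\gamma_1'\oplus\gamma_2')\psi_{\beta_1\oplus\beta_2-\gamma_1'\oplus\gamma_2'}$ agrees with $\theta_i$ on $H_l(\gamma'_i)$, for $i=1,2$;
\item[(C3)] the derived strata of $\beta_1$ and $\beta_2$ with respect to $\gamma$, at level $l$, have coprime characteristic polynomials.
\end{itemize}
Property (C3) expresses the minimality of $l$; see \cite[\S8]{BK2} and \cite[\S6]{SkS}.

\section{Polynomials in a simple element}\label{poly}

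Let $\gamma$ be simple, with minimal polynomial $\phi$ of degree $d$, and let $E=F[\gamma]$. Define $\tp$, $\delta$ and $\psi_E$ for $\gamma$ as in the introduction. By the choice of $\delta$,
\begin{equation}\label{top}
v(\tp e)\ge v(e)-v(\delta),\qquad e\in E.
\end{equation}
So $\psi_E$ extends $\psi$ and has conductor $\mathfrak p_E$. Every such character arises from some choice of $\delta$.

Fix $0\le l<\varrho$ and put $\lambda=v(\delta)-l$. In this section the letter $a$, with or without decorations, denotes a polynomial of degree less than $d$. Define a function $\mu$ on $F[X]$ by
\[
\mu\Bigl(\sum_ja_j\phi^j\Bigr)=\min_j\bigl(v(a_j(\gamma))+j\lambda\bigr).
\]

\subsection{The basic estimate}

\begin{prop}\label{KE}
Let $V$ carry an $E$-norm and let $x\in A$ satisfy $x\equiv_l\gamma$. Then:
\begin{enumerate}
\item $v(a(x)-a(\gamma))>v(a(\gamma))$ for $a\ne0$;
\item $v(\phi(x))\ge\lambda$, and $\phi(x)-\delta\,\mathsf s(x-\gamma)\in\fa_{>\lambda}$, where $\mathsf s:A\to B$ is the tame corestriction for $\psi_E$;
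\item $v(g(x))\ge\mu(g)$ and $v([g(x),z])\ge\mu(g)+l+v(a_xz)$, for $g\in F[X]$ and $z\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (i) and (ii) are trivial for $d=1$, so let $d>1$. We first show that
\begin{equation}\label{rank}
v(z)\ge v(a_\gamma z)+\varrho\quad\text{if $z$ has $F$-rank less than $d$.}
\end{equation}
Take $b$ as in \eqref{k0}, and suppose that $v(b)<v(z-b)$. Choose $w\ne 0$ with $v(bw)=v(b)+v(w)$. Every non-zero vector of $Ew$ has the same property, so $z$ is injective on $Ew$. This contradicts the bound on the rank. Hence $v(z)\ge v(z-b)$, which proves \eqref{rank}.

For $g=\sum c_nX^n$ put
\[
D^kg(z_1,\dots,z_k)=\sum_nc_n\sum_{i_0+\dots+i_k=n-k}\gamma^{i_0}z_1\gamma^{i_1}\cdots z_k\gamma^{i_k}.
\]
Then $g(\gamma+c)=\sum_{k\ge0}D^kg(c,\dots,c)$, and
\[
a_\gamma D^kg(z_1,\dots,z_k)=D^{k-1}g(z_1,\dots,z_{k-1})z_k-z_1D^{k-1}g(z_2,\dots,z_k).
\]
If $z_1$ has rank one then $D^kg(z_1,\dots,z_k)$ has rank at most $\deg g-k+1$. Any $z_1$ is a sum of rank one operators of valuation at least $v(z_1)$. So \eqref{rank} and induction on $k$ give
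\[
v(D^ka(z_1,\dots,z_k))\ge v(a(\gamma))+k\varrho+\textstyle\sum v(z_i).
\]
As $l<\varrho$, this proves (i).

Now $D^0\phi=0$. To compute $D^1\phi$, write a rank one operator as $z(w')=\tp(\Xi w')w$, where $\Xi:V\to E$ is $E$-linear. Euler's formula for the basis dual to $1,\gamma,\dots,\gamma^{d-1}$ gives $D^1\phi(z)(w')=(\Xi w')w$. It follows that $\tr(bz)=\tp(\tr_{B/E}(bD^1\phi(z)))$ for $b\in B$, so $D^1\phi=\delta\,\mathsf s$. If $\Xi w'\ne0$, we may scale $w'$ by $E^\times$ so that $\Xi w'=\delta$ and $z(w')=w$. This shows that $v(D^1\phi(z))\ge v(\delta)+v(z)$.

For $k\ge2$ the rank argument applies again, and gives
\[
v(D^k\phi(z_1,\dots,z_k))\ge v(\delta)+(k-1)\varrho+\textstyle\sum v(z_i).
\]
This proves (ii).

The first inequality in (iii) follows from (i) and (ii). For the second, apply the first to the operator $\left(\begin{smallmatrix}x&a_xz\\0&x\end{smallmatrix}\right)$ on $V\oplus V$, after shifting the norm on one summand so that the corner has valuation $-l$. The corner of $g$ applied to this operator is $[g(x),z]$.
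\end{proof}

\subsection{Bases}

Call a monic polynomial $g$ of degree $dj$ \emph{bounded} if $\mu(g)=j\lambda$. Let $f$ be monic of degree $dm$, and let $g_0,\dots,g_{m-1}$ be monic with $\deg g_j=dj$. We make $V_f$ an $E$-space with basis $(g_j)$, by identifying $ag_j$ with $a(\gamma)\cdot g_j$. Let $\gamma_g$ be the resulting action of $\gamma$. Then
\begin{equation}\label{link}
(x-\gamma_g)(ag_j)=\tp(a(\gamma))\,\phi g_j .
\end{equation}
We write $\gr$ for associated graded objects.

\begin{lem}\label{mu}
\begin{enumerate}
\item The function $\mu$ is a valuation. Its graded ring is the polynomial ring $\gr(E)[Y]$, where $Y$ is the leading form of $\phi$.
\item Suppose that $f$ and the $g_j$ are bounded. Then $\mu$ is an $E$-norm on $V_f$ for $\gamma_g$, with orthogonal basis $(g_j)$, and $x\equiv_l\gamma_g$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f=\phi^m$ and $g_j=\phi^j$, part (ii) follows from \eqref{top} and \eqref{link}. Take $m=2$ and apply Proposition \ref{KE}(i) to the vector $a'$. It shows that $aa'$ and its remainder modulo $\phi$ have the same leading form, which gives (i).

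In general the leading form of $g_j$ is monic of degree $j$ in $Y$, so the $g_j$ are orthogonal. The remainder of $\phi g_j$ modulo $f$ satisfies $\mu\ge(j+1)\lambda$. So \eqref{top} and \eqref{link} again give $x\equiv_l\gamma_g$.
\end{proof}

\begin{lem}\label{basis}
Let $f$ be monic. Suppose that $V_f$ has an action $\gamma'$ of $\gamma$ and an $E$-norm $v$ such that $x\equiv_l\gamma'$. Then $f$ is bounded, of degree $dm$ say, and there are bounded $g_0,\dots,g_{m-1}$ such that:
\begin{enumerate}
\item $v$ is an $E$-norm for $\gamma_g$, with orthogonal basis $(g_j)$, and $x\equiv_l\gamma_g$;
\item $v(g_j)-j\lambda$ is a non-decreasing function of $j$;
\item the $\gr(E)$-linear operator of degree $\lambda$ which $\phi(x)$ induces on $\gr V_f$ has as characteristic polynomial the leading form $\bar f\in\gr(E)[Y]$ of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $g_j$ monic of degree $dj$ with $v(g_j)$ as large as possible. Proposition \ref{KE} gives $v(ag_j)=v(a(\gamma))+v(g_j)$ and
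\[
v(g_{j+1})\ge v(\phi g_j)\ge\lambda+v(g_j).
\]
This is (ii).

Suppose that the subspaces $F_dg_j$ are not orthogonal. Then there is a sum $\sum_{k\le j}a_kg_k$ whose non-zero terms all have the same valuation, with $a_j\ne0$, and whose own valuation is larger. Choose $a'$ and $a_k'$ with $a'(\gamma)=a_j(\gamma)^{-1}$ and $a_k'(\gamma)=a'(\gamma)a_k(\gamma)$. Apply $a'(x)$ to the sum. By Proposition \ref{KE}(i) we get $v(g_j+\sum_{k<j}a_k'g_k)>v(g_j)$, contrary to the choice of $g_j$. So the subspaces are orthogonal, and (i) follows from \eqref{top} and \eqref{link}.

Put $g_m=f$ and write, in $F[X]$,
\begin{equation}\label{rec}
\phi g_j=g_{j+1}+\sum_{k\le j}a_{kj}g_k,\qquad 0\le j<m.
\end{equation}
Orthogonality and (ii) give
\[
v(a_{kj}(\gamma))\ge\lambda+v(g_j)-v(g_k)\ge(j+1-k)\lambda.
\]
By induction and Lemma \ref{mu}(i), the polynomials $g_1,\dots,g_m$ are bounded.

Finally, let $C$ be the Hessenberg matrix over $E$ with entries $a_{kj}(\gamma)$ for $k\le j$, and $1$ on the subdiagonal. In the basis $(g_j)$ it induces the same operator on $\gr V_f$ as $\phi(x)$. The leading principal minors of $Y-C$ satisfy the recursion \eqref{rec}. Hence $\det(Y-C)$ has leading form $\bar f$, which is (iii).
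\end{proof}

\section{The companion flag}\label{flag}

\subsection{Simple characters on $U$}

Theorem \ref{A} is the case $f=\phi$, $l=0$ of the following.

\begin{thm}\label{comp}
In the situation of Lemma \ref{basis}, every $\Theta\in\cD_l(x)$ agrees with $\psi_x$ on $U\cap H_l$.
\end{thm}

\begin{proof}
We use induction on $d$. By (S1) and Lemma \ref{basis} we may take $\gamma=\gamma_g$. We must show that each $\vartheta\in\cC_l(\gamma)$ agrees with $\psi_\gamma$ on $U\cap H_l$. Both are characters of this group.

Let $M_0$ be the stabiliser of the decomposition $\bigoplus Eg_j$, and let $U_0\subseteq U$ be the corresponding block unipotent group. By (S3),
\[
U\cap H_l=(U\cap M_0\cap H_l)(U_0\cap H_l),
\]
and both characters are trivial on the second factor. So we are reduced to a diagonal block, that is, to $f=\phi$ and $l=0$. If $d=1$ then $U$ is trivial.

Let $d>1$ and $u\in U\cap H^1$. By \eqref{hj}, $u-1=e+h$ with $e\in\mathfrak p_E$ and $h\in\fh_\varrho(\gamma_{(1)})$. As $u$ fixes $1\in E$, we have $v(e)=v(h\cdot 1)>\varrho/2$. Since $e$ commutes with $\gamma$, Lemma \ref{AC} for $\gamma_{(1)}$ gives $e\in\fh_\varrho(\gamma_{(1)})$. Hence $u\in H_\varrho(\gamma_{(1)})$. Now (S2) and the inductive hypothesis, applied to $\gamma\equiv_\varrho\gamma_{(1)}$, give $\vartheta(u)=\psi_\gamma(u)$.
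\end{proof}

\subsection{Whittaker functions and the numerical invariant}\label{whit}

Let $\pi$ be supercuspidal, with data $\beta$, $\theta$ and $r$. Apply \S\ref{poly} with $\gamma=\beta$ and $l=0$. Take $f=\phi^r$, and let $\beta$ act on $V_f$ through the basis $g_j=\phi^j$. The vectors $w_j=\delta^{-j}\cdot\phi^j$, for $0\le j<r$, form an orthogonal $E$-basis with $\mu(w_j)=0$. So $\mu$ defines a maximal order in $B$, and we realise the type $(\bJ,\Lambda)$ of $\pi$ on this norm.

By Theorem \ref{comp}, $\theta=\psi_\beta$ on $U\cap H^1$, and $\psi_\beta$ is trivial on $U_0$. By \eqref{link}, if $u\in U\cap B$ has matrix $(u_{jk})$ in the basis $(w_j)$, then $\psi_{x-\beta}(u)=\psi_E(\sum u_{j,j+1})$. Thus the flag, the character $\psi_\beta$ and the element $x-\beta$ have all the properties listed in \cite[Theorem 3.3]{PS}. We may therefore quote the following from \cite[\S4.2, Theorem 5.8, Proposition 5.13]{PS}.

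The space of $\Lambda$ contains a unit vector $\xi$, unique up to scalars, on which $U\cap\bJ$ acts by $\psi_x$. Let $\Omega$ be the $(U,\psi_x)$-Whittaker functional on $\pi$ with $\Omega(\xi)=1$, and put $W(g)=\Omega(\pi(g)\xi)$.
\begin{itemize}
\item[(W1)] $W$ is supported on $U\bJ$. On $\bJ$ it is the Bessel function $\cB_\Lambda(j)=\langle\Lambda(j)\xi,\xi\rangle$.
\item[(W2)] On the mirabolic subgroup, $W$ is supported in $UH^1$.
\item[(W3)] Write $\Lambda=\tk\otimes\Sigma$, where $\tk$ extends a $\beta$-extension to $\bJ$ and $\Sigma$ induces to $\tau$. Then $\cB_\Lambda=\cB_{\tk}\cB_\Sigma$. Here $\cB_{\tk}$ is the matrix coefficient of a unit $(U\cap J^1,\psi_x)$-eigenvector, and $\cB_\Sigma$ is the Bessel function of $\Sigma$ for $\psi_E$ and the basis $(w_j)$.
\end{itemize}

The $F$-basis $1,\beta,\dots,\beta^{d-2},\delta$ of $E$ satisfies conditions (i), (iii) and (iv) of \cite[Definition 3.1]{PS}. By Theorem \ref{A}, the invariant of \cite[Definition 6.1]{PS} is therefore
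\begin{equation}\label{nu}
\nu(\theta,\psi,\psi_E)=\delta \pmod{1+\mathfrak p_E}.
\end{equation}

\section{A multiplicity one result}\label{mult}

In this section $0<l<\varrho(\gamma)$, and $f$ is bounded of degree $n$. We give $V=V_f$ the norm $\mu$, and drop the subscript $l$ from $\fh$, $\fj$, $H$ and $J$.

Let $Q=\{g:g\cdot1=1\}$ and $\fq=\{z:z\cdot1=0\}$, so that $A=\fq\oplus F[x]$. The alternating form $\langle z,z'\rangle=\tr(x[z,z'])$ on $A$ has radical $F[x]$, so it is non-degenerate on $\fq$. We write $\perp$ for annihilators with respect to $\psi(\langle\,,\rangle)$.

\begin{lem}\label{dual}
In $\fq$ we have $(\fj\cap\fq)^\perp\subseteq\fh\cap\fq$.
\end{lem}

\begin{proof}
By duality it is enough to show that $(\fh\cap\fq)^\perp\subseteq\fj$.

First, $\fj\perp\fh$. Indeed, in pairing the $j$th summand of $\fj$ with the $k$th summand of $\fh$, we may replace $x$ by $x-\gamma_{(i)}$ with $i=\min(j,k)$.

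Next, let $h\in\fh$ and write $h\cdot1=g$. Then $v(g(x))\ge\mu(g)>l/2$, so $g(x)\in\fh$ by Lemma \ref{AC}. Thus $\fh=\fh\cap\fq+\fh\cap F[x]$. The same holds for $\fj$.

Now let $z\in(\fh\cap\fq)^\perp$, so that $z\perp\fh$. We claim that, after subtracting an element of $\fj$ from $z$, we have $v(a_xz)\ge-l_k/2$. This holds for $k=s$, because $B_s=A$. Assume it for $k+1$. Since $a_xz$ annihilates $B_k\cap\fa_{>l_k/2}$, we can write
\[
a_xz=a_{\gamma_{(k)}}z'+c,\qquad v(c)\ge-l_k/2 .
\]
By \eqref{k0} we may take $v(z')\ge l_{k+1}/2$. Then $z'\in\fj$, by Lemma \ref{AC} for $\gamma_{(k+1)}$. Also $a_x(z-z')=c-[x-\gamma_{(k)},z']$ has valuation at least $-l_k/2$. This proves the claim.

By the previous paragraph but one, we can subtract within $\fj\cap\fq$. So we may assume that $z\in\fq$ and $v(a_xz)\ge-l/2$. For $g\in V$ we have $z(g)=[z,g(x)]\cdot1$, so Proposition \ref{KE}(iii) gives $v(z)\ge l/2$. Hence $z\in\fj$, by Lemma \ref{AC}.
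\end{proof}

\begin{prop}\label{one}
Let $\Pi$ be an irreducible generic representation of $\Aut_F(V)$, and let $\Theta\in\cD_l(x)$. The vectors of $\Pi$ on which $H$ acts by $\Theta$ and $U\cap J$ acts by $\psi_x$ form a space of dimension at most one.
\end{prop}

\begin{proof}
A Whittaker function of $\Pi$ is determined by its restriction to the mirabolic subgroup \cite{JS}. Applying the outer automorphism, it is also determined by its restriction to $Q$. So it is enough to show that the Whittaker function $W$ of such a vector vanishes on $Q$ outside $U(H\cap Q)$. Put
\[
\fq_k=\{z:zF_j\subseteq F_{j-1}\text{ for }j\le k\},\qquad\fn_k=\{z\in\fq_k:zV\subseteq F_k\},
\]
and let $Q_k$ be the group of invertible elements of $1+\fq_k$. Then $Q_1=Q$ and $Q_n=U$, and $Q_k$ normalises the subgroup $1+\fn_k$ of $U$.

Let $e_j=X^{j-1}$, with dual basis $(e_j^*)$. For $k<n$, $z\in\fq_k$ and $z'\in\fn_k$ we have
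\[
\langle z',z\rangle=e_k^*(z'ze_{k+1}).
\]
This vanishes for $z\in\fq_{k+1}$. Comparing dimensions, we get $\fn_k^\perp=\fq_{k+1}$ in $\fq$.

Suppose that $g\in Q_k$ and $W(g)\ne0$, and put $z=g^{-1}-1$. For $z'\in\fn_k\cap\fj$, we compute $W(g(1+z'))$ in two ways and find that
\[
1=\psi\bigl(\tr x(gz'g^{-1}-z')\bigr)=\psi\bigl(e_k^*(z'ze_{k+1})\bigr).
\]
So $z\in(\fn_k\cap\fj)^\perp\subseteq\fq_{k+1}+\fh\cap\fq$, by Lemma \ref{dual}. Write $z=z''+h$ accordingly. Then $h\in\fq_k$, and
\[
g^{-1}=(1+h)\bigl(1+(1+h)^{-1}z''\bigr)\in(H\cap Q)Q_{k+1}.
\]
Thus $g=g'(1+h)^{-1}$ with $g'\in Q_{k+1}$ and $W(g')\neq0$. The result follows by induction on $k$.
\end{proof}

\section{$\eps$-factors of pairs: distinct endo-classes}\label{distinct}

\subsection{Preparation}\label{prep}

Choose $\beta_1$, $\beta_2$ compatibly, and realise $\pi_i$ on $V_i=V_{f_i}$ as in \S\ref{whit}. We write $\mu_i$ for the norm used there, and $U_i$, $\xi_i$, $\Omega_i$, $W_i$ for the other objects. Let $\gamma$, $l$ and $\gamma_i'$ be as in \S\ref{compat}. From now on $\phi$, $d$, $\delta$, $\lambda$ and $\mu$ refer to $\gamma$ and $l$.

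Since $x_i\equiv_0\beta_i$, we have $x_i\equiv_l\gamma_i'$ for $\mu_i$. By Lemma \ref{basis}, $f_i$ is bounded, of degree $dm_i$ say, and we get a bounded basis of $V_i$. Let $\gamma_i$ be the action of $\gamma$ defined by this basis. By Lemmas \ref{mu} and \ref{basis}, the basis is orthogonal for both $\mu_i$ and $\mu$, and $x_i\equiv_l\gamma_i$ for both norms.

\begin{lem}\label{y}
\begin{enumerate}
\item The operator $y_1$ shifts each of the norms $\mu_1$ and $\mu$ on $V_1$ by exactly $m_2\lambda$, and $y_1\in f_2(\beta_1)H^1(\beta_1)$. The symmetric statements hold for $y_2$.
\item The Chinese remainder map $V_{f_1f_2}\to V_1\oplus V_2$ is an isometry for $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_i$ be the operator induced by $\phi(x_i)$ on $\gr V_i$, for the norm $\mu_i$. As $l>0$, Proposition \ref{KE}(ii) shows that $\phi(\beta_i)$ also induces $Y_i$, and that $Y_i$ is $\delta$ times the leading term of the derived stratum. By (C3), $Y_1$ and $Y_2$ have no common eigenvalue. So, by Lemma \ref{basis}(iii), $\bar f_2(Y_1)$ is invertible.

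Both $y_1$ and $b=f_2(\beta_1)$ induce $\bar f_2(Y_1)$. Hence $y_1$ shifts $\mu_1$ by exactly $m_2\lambda$, and $v(\det y_1)=n_1m_2\lambda$. For the norm $\mu$ we have $v(y_1)\ge m_2\lambda$, and the value of the determinant forces an exact shift here too.

Put $z=b^{-1}y_1-1$. For $\mu_1$ we have $v(z)>0$, and $a_{\beta_1}z=-b^{-1}[x_1-\beta_1,y_1]$ has valuation at least $0$. Apply Lemma \ref{AC} to $\beta_1$, with $t$ and the level equal to the same small positive number. It gives $1+z\in H^1(\beta_1)$. This proves (i).

The map in (ii) does not decrease $\mu$, by Proposition \ref{KE}(iii). Its inverse is $(g,g')\mapsto f_2\,y_1^{-1}(g)+f_1\,y_2^{-1}(g')$, which does not decrease $\mu$ by (i).
\end{proof}

We identify $V=V_{f_1f_2}$ with $V_1\oplus V_2$. Thus $x=x_1\oplus x_2$, $V_1=f_2V$ and $V_2=f_1V$. Let $\fh$, $\fj$, $H$, $J$ be the lattices and groups of level $l$ for $\gamma_1\oplus\gamma_2$ and the norm $\mu$. We write $H_i$, $J_i$ for the diagonal blocks of $H$ and $J$, and we define
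\[
\fh_{12}=\fh\cap\Hom_F(V_2,V_1),\qquad\fj_{12}=\fj\cap\Hom_F(V_2,V_1).
\]
By \eqref{hj}, $\mathfrak p_F\fj_{12}\subseteq\fh_{12}$. The two lattices are equal if none of the numbers $l_k/2$ lies in the value group of $\mu$; this is the parity condition of the introduction.

Let $M=\Aut_F(V_1)\times\Aut_F(V_2)$, and let $P^+=MN^+$ and $P^-=MN^-$ be the stabilisers of $V_1$ and $V_2$ respectively. By (S3), $H$ and $J$ have Iwahori decompositions for $V_1\oplus V_2$. They also have Iwahori decompositions for
\begin{equation}\label{other}
V=F_{n_2}\oplus V_1\qquad\text{and}\qquad V=F_{n_1}\oplus V_2,
\end{equation}
and $\fh$, $\fj$ are the sums of their blocks for these decompositions. For the second one, apply Lemma \ref{mu}(ii), (S1) and (S3) to the bounded basis formed by the $\phi^j$ with $j<m_1$ and the $f_1\phi^j$ with $j<m_2$. The first is symmetric.

\subsection{Change of norm}

By (C2) and (S1), there is $\vartheta\in\cC_l(\gamma_1\oplus\gamma_2)$, for the norm $\mu_1\oplus\mu_2$, such that $\theta_i=\vartheta\psi_{x_i-\gamma_i}$ on the group $H_i'=H_l(\gamma_i,\mu_i)$. Extend $\vartheta$ to a simple character and transfer it to the norm $\mu$. Restricting to $H$ and multiplying by $\psi_{x-\gamma_1\oplus\gamma_2}$, we obtain $\Theta\in\cD_l(x)$.

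This character is trivial on $H\cap N^\pm$. By Theorem \ref{comp}, it equals $\psi_x$ on $U\cap H$. Its restriction $\Theta_i$ to $H_i$ lies in $\cD_l(x_i)$, and by (S4) it agrees with $\theta_i$ on $H_i\cap H_i'$. Let $\mathrm e_i$ be the projection of $\pi_i$ onto its $\Theta_i$-eigenspace.

\begin{lem}\label{howe}
The element $y_i$ normalises $H_i$, $J_i$ and $\Theta_i$. For $g$ in the group generated by $J_i$ and $y_i$, we have
\[
\Omega_i(\pi_i(g)\mathrm e_i\xi_i)=W_i(g).
\]
\end{lem}

\begin{proof}
Let $U_0\subseteq U_i$ be the block upper unipotent group, and $P_0^-$ the block lower triangular group, for our basis of $V_i$. By Lemma \ref{basis}(ii), a block lower triangular operator has valuation at least as large for $\mu_i$ as for $\mu$. So \eqref{hj}, (S3) and (C1) give
\begin{equation}\label{lower}
\begin{aligned}
H_i&=(H_i\cap U_0)(H_i\cap P_0^-),&\qquad H_i\cap P_0^-&\subseteq H_i',\\
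J_i&=(J_i\cap U_0)(J_i\cap P_0^-),& J_i\cap P_0^-&\subseteq J^1(\beta_i).
\end{aligned}
\end{equation}

The element $y_i$ commutes with $x_i$ and shifts both norms. By (S1), it normalises $H_i$, $J_i$, $H_i'$ and the set $\cD_l(x_i)$. It also normalises $\theta_i$, because it lies in $\bJ_i$. So $\Theta_i$ and its conjugate by $y_i$ agree on $H_i\cap H_i'$. They agree on $H_i\cap U_i$ by Theorem \ref{comp}. By \eqref{lower}, they are equal.

Let $\xi'$ be a $\theta_i$-eigenvector. By \eqref{lower}, $\mathrm e_i\xi'$ is the average of $\psi_{x_i}(u)^{-1}\pi_i(u)\xi'$ over $u\in H_i\cap U_0$. Hence $\Omega_i(\mathrm e_i\xi')=\Omega_i(\xi')$.

Now write $g=ug'$, with $u\in J_i\cap U_0$ and $g'\in(J_i\cap P_0^-)y_i^{\mathbb Z}\subseteq\bJ_i$. The operator $\pi_i(g')$ commutes with $\mathrm e_i$, and $\pi_i(g')\xi_i$ is a $\theta_i$-eigenvector. Therefore
\[
\Omega_i(\pi_i(g)\mathrm e_i\xi_i)=\psi_{x_i}(u)\,\Omega_i(\pi_i(g')\xi_i)=W_i(g).\qedhere
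\]
\end{proof}

\subsection{Computation}

Let $\Pi^\pm$ be the representation obtained from $\pi_1\otimes\pi_2$ by normalised induction from $P^\pm$. As $\pi_2$ is not an unramified twist of $\pi_1$, these representations are irreducible and generic. The intertwining operator $\mathcal A:\Pi^+\to\Pi^-$, given by continuation of $\mathcal A\Phi(g)=\int_{N^-}\Phi(ng)\,dn$, is defined.

Each basis $\mathbf b$ of $V$ determines Jacquet functionals $\Omega^\pm_{\mathbf b}$ on $\Pi^\pm$. They are Whittaker functionals for the standard character in that basis, and $\Omega^\pm_{g\mathbf b}=\Omega^\pm_{\mathbf b}\circ\Pi^\pm(g)^{-1}$. Shahidi's theorem \cite{Sh} (see \cite{HL} for positive characteristic) states that
\begin{equation}\label{sha}
\Omega^+_{\mathbf b}\doteq\omega_{\pi_2}(-1)^{n_1}\,\eps(\pi_1\times\check\pi_2,0,\psi)\;\Omega^-_{\mathbf b}\circ\mathcal A .
\end{equation}

The functional $\Omega^+_{\mathbf b}$ has its simplest form when the last $n_1$ vectors of $\mathbf b$ span $V_1$, and similarly for $\Omega^-_{\mathbf b}$. So we use the bases
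\begin{align*}
\mathbf b^+&=(1,\dots,X^{n_2-1},f_2,Xf_2,\dots,X^{n_1-1}f_2),\\
\mathbf b^-&=(1,\dots,X^{n_1-1},f_1,Xf_1,\dots,X^{n_2-1}f_1).
\end{align*}
On $V/V_1=V_2$, the basis $\mathbf b^+$ induces the monomial basis. On $V_1$ it induces the image of the monomial basis under $y_1$. The case of $\mathbf b^-$ is symmetric. Let $\cN^+$ and $\cN^-$ be the unipotent radicals of the stabilisers of $F_{n_2}$ and $F_{n_1}$, and put $\Omega^\pm=\Omega^\pm_{\mathbf b^\pm}$. Then
\[
\Omega^\pm(\Phi)\doteq\int_{\cN^\pm}\Omega_M^\pm(\Phi(u))\,\psi_x(u)^{-1}\,du,
\]
where
\[
\Omega_M^+=\bigl(\Omega_1\circ\pi_1(y_1)^{-1}\bigr)\otimes\Omega_2,\qquad
\Omega_M^-=\Omega_1\otimes\bigl(\Omega_2\circ\pi_2(y_2)^{-1}\bigr).
\]

The bases $\mathbf b^+$ and $\mathbf b^-$ are the images of the monomial basis of $V$ under elements of $U$. On these elements $\psi_x$ takes the values $\psi(-n_1\tr x_2)$ and $\psi(-n_2\tr x_1)$ respectively. So \eqref{sha}, for the monomial basis, becomes
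\begin{equation}\label{sha2}
\psi(n_2\tr x_1-n_1\tr x_2)\,\Omega^+\doteq\omega_{\pi_2}(-1)^{n_1}\,\eps(\pi_1\times\check\pi_2,0,\psi)\;\Omega^-\circ\mathcal A .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\zeta$ be a $\Theta_1\otimes\Theta_2$-eigenvector in $\pi_1\otimes\pi_2$. There is a unique $\Theta$-eigenvector $\Phi_\zeta^\pm\in\Pi^\pm$ which is supported on $P^\pm H$ and has value $\zeta$ at $1$. The Iwahori decompositions for \eqref{other} give $\cN^\pm\cap P^\pm H=\cN^\pm\cap H$. Since $\Theta=\psi_x$ on this group,
\begin{equation}\label{easy}
\Omega^\pm(\Phi^\pm_\zeta)\doteq\Omega_M^\pm(\zeta).
\end{equation}
We take $\zeta=\pi_1(y_1)\mathrm e_1\xi_1\otimes \mathrm e_2\xi_2$. By Lemma \ref{howe}, $\Omega^+(\Phi^+_\zeta)\doteq1$. It remains to evaluate $\Omega^-$ on $\Phi'=\mathcal A\Phi_\zeta^+$.

\emph{Step 1.} The $\Theta$-eigenspace of $\Pi^-$ is the direct sum of two $J$-stable subspaces. One consists of the functions supported on $P^-J$, and the other of the functions vanishing there. By \eqref{easy} and Lemma \ref{howe}, $\Omega^-$ is non-zero on the first. Suppose that it is also non-zero on the second. Averaging over $U\cap J$ against $\psi_x^{-1}$ then gives a non-zero $(U\cap J,\psi_x)$-eigenvector in each subspace. This contradicts Proposition \ref{one}. So we may replace $\Phi'$ by its restriction to $P^-J$. As $\cN^-\cap P^-J=\cN^-\cap J$, we get
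\[
\Omega^-(\Phi')\doteq\int_{\cN^-\cap J}\Omega_M^-(\Phi'(u))\,\psi_x(u)^{-1}\,du .
\]

\emph{Step 2.} The group $N^+\cap J$ lies in $P^+$ and normalises $\Theta$, so it fixes $\Phi^+_\zeta$. Since $N^-\cap P^+H=N^-\cap H$, for $n\in N^+\cap J$ we have
\[
\Phi'(n)=\Phi'(1)=\int_{N^-\cap H}\Phi_\zeta^+(n')\,dn'\doteq\zeta .
\]

\emph{Step 3.} The subspace $F_{n_1}$ is the graph of $\iota$. So the elements of $\cN^-$ are the matrices
\[
u(z)=\begin{pmatrix}1&0\\\iota&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\iota&1\end{pmatrix}
=\begin{pmatrix}1-z\iota&z\\-\iota z\iota&1+\iota z\end{pmatrix},
\]
with $z\in\Hom_F(V_2,V_1)$. Here $z$ is a block of $u(z)-1$ for $V_1\oplus V_2$, and $u(z)-1$ is a block of $z$ for $F_{n_1}\oplus V_2$. Hence $u(z)\in J$ if and only if $z\in\fj_{12}$, and $u(z)\in H$ if and only if $z\in\fh_{12}$.

For $z\in\fj_{12}$, the Iwahori decomposition of $J$ gives
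\[
u(z)\in N^-\,m(z)\,(N^+\cap J),\qquad m(z)=\bigl(1-z\iota,\ (1-\iota z)^{-1}\bigr)\in J_1\times J_2 .
\]
Moreover $\psi_x(u(z))^{-1}=\psi(\tr z(\iota x_1-x_2\iota))$. By Step 2 and Lemma \ref{howe}, the integrand of Step 1 at $u(z)$ is a fixed positive multiple of the term of $\cG$ indexed by $z$. It depends only on $z$ modulo $\fh_{12}$, because $\Theta=\psi_x$ on $\cN^-\cap H$. Thus $\Omega^-(\Phi')\doteq\cG$.

Now \eqref{sha2} shows that $\cG\ne0$, and gives the formula at $s=1/2$. Finally, twisting $\pi_1$ by $|\det|^{it}$, with $t$ real, multiplies $\cG$ by $|R|^{it}$. This gives the formula on the line $\operatorname{Re}s=1/2$, and hence for all $s$.
\end{proof}

\section{$\eps$-factors of pairs: equal endo-classes}\label{same}

Fix $\beta$, and use the notation of \S\ref{whit}. For $r\ge1$, let $\bJ(r)\supset J(r)\supset J^1(r)\supset H^1(r)$ be the groups attached to $F[X]/(\phi^r)$. Each $H^1(r)$ carries the transfer of a fixed simple character $\theta$, and $\eta_r$ denotes its Heisenberg extension to $J^1(r)$. We use the basis $(w_j)$ to identify each diagonal block with $E$, and $B^\times$ with $\GL_r(E)$.

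\subsection{$\beta$-extensions in different ranks}

Let $\cK_r$ be the space of $(J^1(r)\cap U_0)$-fixed vectors in $\eta_r$, and let $\rp$ be the orthogonal projection onto it. As a representation of $J^1(1)^r$, it is $\eta_1^{\otimes r}$. More generally, the vectors fixed by a block unipotent subgroup of $J^1(r)$ form the tensor product of the Heisenberg representations of the blocks (see \cite[\S10]{BH} and the proof of \cite[Theorem 2.6]{PS}).

Fix a unitary extension $\tk_1$ of $\eta_1$ to $\bJ(1)$, and let $\epsilon=\tk_1(-1)=\pm1$.

\begin{lem}\label{kappa}
For each $r$ there is a unitary extension $\tk_r$ to $\bJ(r)$ of a $\beta$-extension $\kappa_r$, such that:
\begin{enumerate}
\item $E^\times J(1)^r$ acts on $\cK_r$ through $\tk_1^{\otimes r}$;
\item if $N$ is the block upper unipotent group of type $(r',r-r')$, then $J(r')\times J(r-r')$ acts on the $(J^1(r)\cap N)$-fixed vectors by $\kappa_{r'}\otimes\kappa_{r-r'}$;
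\item for a permutation matrix $\sigma\in\GL_r(E)$, the operator $\rp\,\kappa_r(\sigma)\,\rp$ on $\cK_r$ is a positive multiple of $\epsilon^{\operatorname{length}(\sigma)}$ times the corresponding permutation of the tensor factors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be any $\beta$-extension. By \cite[Theorem 2.6]{PS}, $J(r)\cap U_0$ fixes a non-zero vector of $\cK_r$. Since $J^1(1)^r$ normalises this group and acts irreducibly on $\cK_r$, the group acts trivially on $\cK_r$. The group $J(1)^r$ acts by some $\bigotimes_j\kappa^{(j)}$, where each $\kappa^{(j)}$ extends $\eta_1$.

We compute $\rp\kappa(\sigma)\rp$ for a simple reflection $\sigma$. We may work among the vectors fixed by the unipotent radical of the corresponding parabolic subgroup of $J^1(r)$. So we use $2\times2$ block matrices.

Let $\rp^-=\kappa(\sigma)\rp\kappa(\sigma)$ and $n^-=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so that $\kappa(n^-)\rp^-=\rp^-$. By Schur's lemma, $\rp\rp^-\rp=c\rp$ for some scalar $c$. We have $c>0$, because the character of $\eta_r$ is supported on $H^1(r)$. For $1+z\in J^1(1)$,
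\[
n^-\begin{pmatrix}1&z\\0&1\end{pmatrix}(n^-)^{-1}
=\begin{pmatrix}1&*\\0&1\end{pmatrix}\begin{pmatrix}(1+z)^{-1}&0\\0&1+z\end{pmatrix}\begin{pmatrix}1&0\\ *&1\end{pmatrix},
\]
with all three factors in $J^1(r)$. Insert this in $c\,\rp\kappa(n^-)\rp=\rp\kappa(n^-)\rp\rp^-\rp$ and average over $z$. By Schur orthogonality,
\[
\rp\kappa(n^-)\rp=\int_{J^1(1)}\eta_1(h^{-1})\otimes\eta_1(h)\,dh=\frac{\text{flip}}{\dim\eta_1}.
\]
Now $\sigma=n\,n^-n\,\diag(1,-1)$, where $n=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. Hence $\rp\kappa(\sigma)\rp$ is a positive multiple of $\kappa^{(j+1)}(-1)$ times the flip of the factors $j$ and $j+1$.

This operator intertwines the action of $J(1)^r$ with its conjugate by $\sigma$. So all the $\kappa^{(j)}$ are equal. Twisting $\kappa$ by a character of the determinant of $\GL_r(\mathfrak o_E/\mathfrak p_E)$, we make them equal to $\kappa_1$. Then extend $\kappa$ to $\bJ(r)$, by \cite[Lemma 5.11]{PS}, and adjust the action of a uniformiser of $E$ by a scalar. This gives (i).

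We have proved (iii) for simple reflections. It follows in general because $\rp\kappa(\sigma)\rp\kappa(\sigma')\rp=\rp\kappa(\sigma\sigma')\rp$ when the lengths add.

In (ii), the two representations agree on $J^1(r')\times J^1(r-r')$, where they are irreducible. So they differ by a character of the finite reductive quotient. Comparing them on $\cK_r$, we see that this character is trivial on a Borel subgroup. It is therefore trivial.
\end{proof}

In Theorem \ref{C}, the representation $\tau_i$ is defined by writing $\Lambda_i=\tk_{r_i}\otimes\Sigma_i$. In particular,
\begin{equation}\label{central}
\omega_{\pi_i}(-1)=\epsilon^{r_i}\omega_{\tau_i}(-1).
\end{equation}

\subsection{Computation}

\begin{proof}[Proof of Theorem \ref{C}]
For $r_1=r_2$ the result is \cite[Theorem 7.1]{PS}, rewritten using \eqref{nu} and \eqref{central}. The case $r_1<r_2$ follows from the case $r_1>r_2$, using \eqref{central} and the identity
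\[
\eps(\pi_1\times\check\pi_2,s,\psi)\,\eps(\pi_2\times\check\pi_1,1-s,\psi)=\omega_{\pi_1}(-1)^{n_2}\omega_{\pi_2}(-1)^{n_1},
\]
together with its analogue over $E$. So assume that $r_1>r_2$.

We write matrices in the basis $(X^k\phi^j)$, ordered by degree. The space $V_2$ is then spanned by the first $n_2$ basis vectors of $V_1$. One of the functional equations of \cite[(2.7)]{JPSS} reads
\[
\widetilde Z=\omega_{\pi_2}(-1)^{n_1-1}\,\eps(\pi_1\times\check\pi_2,s,\psi)\,Z,
\]
where
\begin{align*}
Z&=\iint W_1\begin{pmatrix}g&0&0\\a&I_{n_1-n_2-1}&0\\0&0&1\end{pmatrix}\overline{W_2(g)}\,|\det g|^{s-(n_1-n_2)/2}\,da\,dg,\\
\widetilde Z&=\int W_1(t(g))\,\overline{W_2(g)}\,|\det g|^{s-1+(n_1-n_2)/2}\,dg,\qquad t(g)=\begin{pmatrix}0&I_{n_1-n_2}\\g&0\end{pmatrix}.
\end{align*}
Here $g$ runs over $U_2\backslash\GL_{n_2}(F)$. We take $s=1/2$.

\emph{Step 1: $Z>0$.} Suppose that the argument of $W_1$ in $Z$ lies in its support. By (W2), it can be written $uh$ with $u\in U_1$ and $h\in H^1(r_1)$. Use the Iwahori decomposition of type $(r_2,r_1-r_2)$ to move the upper unipotent part of $h$ into $u$. Then $h$ is block lower triangular, so $u$ is block diagonal. On the diagonal blocks we get $g=u'h'$ and $1=u''h''$. By Theorem \ref{comp}, the second block contributes $1$ to the value of $W_1$. So this value is $\psi_x(u')\theta(h')=W_2(g)$. The integrand is therefore non-negative, and it is positive near $(g,a)=(1,0)$.

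\emph{Step 2: the support of $\widetilde Z$.} Let $\sigma\in\GL_{r_1}(E)$ be the permutation $w_j\mapsto w_{j+r_1-r_2}$, with indices modulo $r_1$. Its length is $r_2(r_1-r_2)$. Since $\phi^j=\delta^jw_j$,
\[
t(\delta^{-r_1}k)=\delta^{-r_2}\,\sigma\diag(k,1),\qquad k\in\GL_{n_2}(F).
\]
By (W1) we may take $k\in\bJ(r_2)$, and we need $\sigma\diag(k,1)=uk'$ with $u\in U_1$ and $k'\in\bJ(r_1)$. Applying the inverse of each side to $w_0$ gives $k'^{-1}w_0=w_{r_2}$. So $k'\in J(r_1)$, and determinants show that $k\in J(r_2)$. Thus
\[
\widetilde Z\doteq\int_{J(r_2)}\cB_{\Lambda_1}\bigl(\delta^{-r_2}\sigma\diag(k,1)\bigr)\,\overline{\cB_{\Lambda_2}(\delta^{-r_1}k)}\,dk .
\]

\emph{Step 3: the contribution of $\tk$.} Let $\xi^{(0)}$ be the unit vector in $\eta_1$ which defines $\cB_{\tk_1}$, and put $\xi^{(j)}=\tk_1(\delta^j)\xi^{(0)}$. The flag and character on the $j$th block are the conjugates by $\delta^j$ of those on $E$. So $\cB_{\tk_r}$ is the matrix coefficient of
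\[
\Xi_r=\xi^{(0)}\otimes\dots\otimes\xi^{(r-1)}\in\cK_r .
\]
Write $k=bh$, with $b\in\GL_{r_2}(\mathfrak o_E)$ and $h\in J^1(r_2)$, and factor the Bessel functions by (W3). The factors $\cB_{\Sigma_i}$ do not depend on $h$. By Lemma \ref{kappa}(ii) and Schur orthogonality for $\eta_{r_2}$, the integral over $h$ of the other two factors is a positive multiple of
\[
\Bigl\langle\tk_{r_1}(\delta^{-r_2}\sigma)\bigl(\tk_{r_2}(\delta^{r_1})\Xi_{r_2}\otimes\xi^{(r_2)}\otimes\dots\otimes\xi^{(r_1-1)}\bigr),\ \Xi_{r_1}\Bigr\rangle ,
\]
and the multiple does not depend on $b$. By Lemma \ref{kappa}(i), the vector in the inner brackets is
\[
\xi^{(r_1)}\otimes\dots\otimes\xi^{(r_1+r_2-1)}\otimes\xi^{(r_2)}\otimes\dots\otimes\xi^{(r_1-1)} .
\]
The permutation $\sigma$ puts these factors in increasing order, and $\delta^{-r_2}$ then carries the result to $\Xi_{r_1}$. By Lemma \ref{kappa}(iii), the inner product is $\doteq\epsilon^{r_2(r_1-r_2)}$. Hence
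\[
\widetilde Z\doteq\epsilon^{r_2(r_1-r_2)}\,\frac{\omega_{\tau_2}(\delta)^{r_1}}{\omega_{\tau_1}(\delta)^{r_2}}\,S,\qquad
S=\int_{\GL_{r_2}(\mathfrak o_E)}\cB_{\Sigma_1}(\sigma\diag(b,1))\,\overline{\cB_{\Sigma_2}(b)}\,db .
\]

\emph{Step 4.} Steps 1 and 2 apply equally to $\tau_1$ and $\tau_2$ over $E$, with $\beta=0$ and $\delta=1$. They give
\[
S\doteq\omega_{\tau_2}(-1)^{r_1-1}\eps(\tau_1\times\check\tau_2,1/2,\psi_E).
\]
By \eqref{central},
\[
\omega_{\pi_2}(-1)^{n_1-1}\,\epsilon^{r_2(r_1-r_2)}\,\omega_{\tau_2}(-1)^{r_1-1}=\omega_{\pi_2}(-1)^{n_1-r_1}.
\]
This proves the formula at $s=1/2$. Twisting $\pi_1$ by $|\det|^{it}$ twists $\tau_1$ by $|\det|_E^{it}$, and the formula follows for all $s$.
\end{proof}

\section{Twists by tamely ramified characters}\label{twists}

\begin{proof}[Proof of Corollary \ref{D}]
In the situation of Theorem \ref{B}, fix the factor $\tk$ of each $\Lambda_i$. By \eqref{lower} and Lemma \ref{y}(i), each argument of $W_1$ in $\cG$ has the form $u\,j\,f_2(\beta_1)$, with $u\in U_1$ and $j\in J^1(\beta_1)$. By (W3), the value of $W_1$ there is
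\[
\psi_{x_1}(u)\,\cB_{\tk}(jf_2(\beta_1))\,\omega_{\tau_1}(f_2(\beta_1)).
\]
In the same way, $W_2$ depends on $\tau_2$ only through the factor $\omega_{\tau_2}(f_1(\beta_2))^{-1}$. The sign $\omega_{\pi_2}(-1)$ is $\omega_{\tau_2}(-1)$ times a sign which depends only on $\tk$. This proves the first assertion of (i).

Twisting $\pi_1$ by $\chi$ twists $\tau_1$ by $\chi\circ\mathrm N_{E_1/F}$. So it multiplies $\omega_{\tau_1}(e)$ by $\chi(\mathrm N_{E_1/F}e)^{r_1}$, for $e\in E_1^\times$. Since $\mathrm N_{E_1/F}(f_2(\beta_1))^{r_1}=R$, we get the second assertion of (i). Taking $e=\delta$ in Theorem \ref{C} gives (ii).
\end{proof}

\end{document}
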